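\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\E}{\mathbb E}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Giant components and treewidth in the layers model on expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Order the vertices of an $n$-vertex graph at random, and let $T_k$ be the subgraph induced by the vertices that are preceded by fewer than $k$ of their neighbors. Feige, Hermon and Reichman found cubic graphs in which $T_3$ has a giant component of linear treewidth. Hermon obtained a giant component for random graphs with bounded degrees, all at least $3$.

We prove that $T_3$ has a component of treewidth $\Omega(n/d)$ with high probability in every $d$-regular expander whose girth exceeds a constant. The constants depend on the expansion but not on $d$, and the order $n/d$ is optimal. The result extends to irregular graphs, and to random graphs with unbounded degrees. On bounded degree expanders, with no assumption on cycles, we show for every $k\ge3$ that the giant component of $T_k$ is unique, that its size is determined locally, and that it has linear treewidth whenever it exists. Finally, we improve the bound on the components of $T_2$ in graphs of maximum degree $\Delta$ from $2^{O(\Delta)}\log n$ to $O(\Delta\log n)$, which is tight.
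\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. Give its vertices independent \emph{ages} $X_v$, uniform on $[0,1]$, and call $u$ \emph{younger} than $v$ if $X_u<X_v$. In the \emph{layers model} one keeps the set $T_k=T_k(G)$ of vertices that have at most $k-1$ younger neighbors. We identify a set of vertices with the subgraph that it induces. A vertex of degree $d_v$ lies in $T_k$ with probability $\min\{1,k/(d_v+1)\}$, but these events are dependent, and they are not monotone in the ages.

Feige, Hermon and Reichman~\cite{FHR} showed that the model can change its nature between $k=2$ and $k=3$. The graph $T_2$ is a forest, and if $G$ has maximum degree $\Delta$ then with high probability (w.h.p.) its components have at most $2^{O(\Delta)}\log n$ vertices. Their main theorem provides one family of cubic graphs, a cycle plus a random matching, in which $T_3$ has a component of linear size and linear treewidth. We sharpen both statements, starting with the first.

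\begin{theorem}\label{thm:T2}
If $G$ has $n$ vertices and maximum degree at most $\Delta$, then $T_2(G)$ has a component with at least $s$ vertices with probability at most $2ne^{-s/(160\Delta)}$. Hence w.h.p.\ all components have size $O(\Delta\log n)$. For every fixed $\epsilon>0$, this order is attained whenever $3\le\Delta\le n^{1/2-\epsilon}$.
\end{theorem}

Our main result replaces the special family of~\cite{FHR} by all expanders with few short cycles, and gives the right order of the treewidth for every degree. Conductance is defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:T3}
For every $\phi>0$ and $\rho\ge1$ there are $g$ and $c>0$ with the following property. Let $G=G_n$ be $n$-vertex graphs with conductance at least $\phi$, minimum degree $\delta$ and maximum degree at most $\rho\delta$, where $2\le\delta=o(n)$. Suppose that the girth of $G$ exceeds $g$, or more generally that for each $3\le j\le g$ it has $o(n\delta^{j-1})$ cycles of length $j$. Then w.h.p.\ $T_3(G)$ has a component whose treewidth, and hence whose size, is at least $cn/\delta$.
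\end{theorem}

Since $\E|T_3|\le3n/(\delta+1)$, only the constant can be improved. The theorem applies, for example, to all $d$-regular graphs with $d=o(n)$ whose nontrivial eigenvalues have absolute value at most $\lambda=o(d)$. Such a graph has conductance at least $(d-\lambda)/2d$, and at most $d^j+\lambda^{j-2}nd$ closed walks of length $j$.

Some expansion is plainly needed, as disjoint unions show. The other hypotheses are needed as well. Attach seven leaves to every vertex of a cubic expander of large girth. An original vertex lies in $T_3$ only if it is among the three youngest of itself and its leaves. These events are independent and have probability $3/8<1/2$, so w.h.p.\ all components have size $O(\log n)$. Thus $\delta\ge2$ is necessary. Attaching four cycles of a fixed length to each vertex has the same effect, so $g$ must depend on $\phi$. Finally, if every edge of a $d$-regular expander is subdivided, then the treewidth of $T_3$ is at most the number of original vertices in it. This number has mean $O(n/d^2)$, so $c$ must depend on $\rho$.

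For random graphs we can allow much less regularity.

\begin{theorem}\label{thm:random}
Let $G$ be a uniformly random simple $n$-vertex graph with a given degree sequence. Suppose that the minimum degree satisfies $3\le\delta=o(n)$, and that the ratios $d_v/\delta$ are uniformly integrable:
\begin{equation}\label{eq:UI}
\lim_{\rho\to\infty}\ \limsup_{n\to\infty}\ \frac1{\delta n}\sum_{v:\,d_v>\rho\delta}d_v=0 .
\end{equation}
Then there is $c>0$ such that w.h.p.\ $T_3(G)$ has a component of treewidth at least $cn/\delta$.
\end{theorem}

This covers random $d$-regular graphs for all $3\le d=o(n)$, as well as power laws with finite mean. Condition~\eqref{eq:UI} cannot be relaxed to a bound on the average of $d_v/\delta$. Take $n$ vertices of degree $3$, and $\lfloor n^{1/3}\rfloor$ further vertices that share a total degree of $3n$ evenly. W.h.p.\ none of the latter lies in $T_3$, and the former span at most $n^{2/3}$ edges.

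Both theorems rest on a description of the giant component on an arbitrary bounded degree expander. Let $\theta_K$ be the expected fraction of vertices that lie in a component of $T_k$ with at least $K$ vertices. This quantity depends only on the balls of radius $K$ in $G$.

\begin{theorem}\label{thm:exp}
Fix $\Delta$ and $h,\epsilon>0$. For every sufficiently large $K$ there is $c>0$ such that the following holds. Let $k\ge3$, and let $G$ be an $h$-expander with maximum degree at most $\Delta$ and with a sufficiently large number $n$ of vertices. Then with probability at least $1-e^{-cn}$:
\begin{itemize}
\item[(i)] the size of the largest component of $T_k(G)$ is within $\epsilon n$ of $\theta_Kn$;
\item[(ii)] at most one component has $\epsilon n$ or more vertices, and such a component has treewidth at least $cn$.
\end{itemize}
\end{theorem}

Thus, along a locally convergent sequence of bounded degree expanders, three properties of $T_k$ are equivalent: having a giant component, having linear treewidth, and percolating in the local limit. For instance, for $d$-regular expanders with $d$ fixed and girth tending to infinity, the density of the giant component of $T_3$ converges to the probability that the root of the $d$-regular tree lies in an infinite component of $T_3$.

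\subsection{Related work}

The closest work is that of Hermon~\cite{Hermon}. He proved that $T_3$ has a giant component in random graphs whose prescribed degrees lie between $3$ and a constant, and that it percolates on a large class of trees. Theorem~\ref{thm:random} removes the bound on the degrees from the first result and adds the bound on the treewidth. In Section~\ref{sec:local} we use his idea of grouping the vertices of a path in pairs, together with his computation for one pair and his weighted second moment.

Linear treewidth is obtained in~\cite{FHR} from independent percolation, by passing from a parameter at which a giant component is exponentially likely to a larger one. Theorem~\ref{thm:exp} needs no such slack. The bound on $T_2$ in~\cite{FHR} comes from the monotone components of~\cite{MRVX}, whose size can indeed be exponential in $\Delta$, so Theorem~\ref{thm:T2} requires a different argument.

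For independent percolation on expanders, Alon, Benjamini and Stacey~\cite{ABS} proved that the giant component is unique, and found the threshold for regular expanders of large girth. Locality of the threshold and of the size of the giant is studied in~\cite{BNP,KLS,ABSa}; see~\cite{DKM} for recent results on site percolation. The usual tool there is sprinkling. It is not directly available here, because making a vertex younger may expel its neighbors from $T_k$. We use instead a finite form of the argument of Burton and Keane~\cite{BK}, in the spirit of~\cite{BLPS}, followed by a counting argument. In Section~\ref{sec:large} we show that a sample of constant average degree inherits the expansion of large sets. The proof describes a cut by its trace on a small seed set, an idea from property testing~\cite{GGR}. For samples of growing degree see~\cite{FHMV,CHS}.

It is asked in~\cite{FHR,Hermon} whether $T_3(\mathbb Z^2)$ has an infinite component. Our methods need expansion, and we do not answer this question.

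\subsection{Preliminaries}\label{sec:prelim}

We write $N(v)$ and $N[v]$ for open and closed neighborhoods, $e(A,B)$ for the number of edges between disjoint sets, and $\vol(A)=\sum_{v\in A}d_v$. The volume of a graph is $\vol(V)$. A graph has \emph{conductance} at least $\phi$ if $e(A,V\setminus A)\ge\phi\vol(A)$ whenever $\vol(A)\le\vol(V)/2$. It is an \emph{$h$-expander} if every $A$ with $|A|\le|V|/2$ has at least $h|A|$ neighbors outside $A$. Logarithms are natural. The only fact about treewidth that we need is the following~\cite{RS}.

\begin{lemma}\label{lem:sep}
A graph with $m$ vertices and treewidth $w$ has a set of at most $w+1$ vertices whose removal leaves no component with more than $m/2$ vertices.
\end{lemma}

We use four standard inequalities~\cite{BLM,JLR}.
\begin{itemize}
\item (Chernoff) A binomial variable with mean at most $\mu$ is at least $2\mu$ with probability at most $e^{-\mu/3}$.
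\item (McDiarmid) If $f$ is a function of $m$ independent variables, each of which can change it by at most $L$, then $\Pr(|f-\E f|\ge t)\le2e^{-2t^2/(mL^2)}$.
\item (Efron--Stein) If $f$ is a function of a random set that contains each $u$ independently with probability $p$, then $\operatorname{Var}f\le p\sum_u\E(D_uf)^2$. Here $D_uf$ is the difference between the values of $f$ with and without $u$.
\item (Janson) Let $Y$ count the edges of a fixed graph that lie inside such a random set, and let $\bar\Delta$ be the expected number of ordered pairs of these edges that are equal or adjacent. Then $\Pr(Y\le\E Y/2)\le e^{-(\E Y)^2/(8\bar\Delta)}$.
\end{itemize}

\begin{lemma}\label{lem:ergodic}
Let $y_1,y_2,\dots$ be a bounded stationary sequence with $y_i\le b$ and $\E y_1\ge2\mu>0$. Then the event $\mathcal G$ that $y_1+\dots+y_j\ge\mu j$ for all $j$ has probability at least $\mu/b$.
\end{lemma}

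\begin{proof}
The maximal ergodic theorem gives $\E[(y_1-\mu)1_{\mathcal G^c}]\le0$. Hence $\mu\le\E[(y_1-\mu)1_{\mathcal G}]\le b\,\Pr(\mathcal G)$.
\end{proof}

\section{The first two layers}

In this section we prove Theorem~\ref{thm:T2}. Let the vertices \emph{arrive} one at a time in order of age. Fix a vertex $r$ with $d_r\ge1$, and condition on the history up to its arrival. Starting from $C=\{r\}$, add an arriving vertex to $C$ if exactly one of its neighbors has arrived and that neighbor is in $C$.

If $r$ is the youngest vertex of a component of $T_2$, then this component is the final set $C$. Indeed, a component with $m$ vertices has at least $m-1$ edges, so each of its vertices other than $r$ has its only younger neighbor inside the component.

We control $C$ by a potential that looks two steps ahead. A \emph{candidate} is a vertex $u$ that has not arrived and has exactly one arrived neighbor, which lies in $C$. Let $S_u$ be $N[u]$ without that neighbor, so that $|S_u|=d_u$. A \emph{pair} $(u,w)$ consists of a candidate $u$ and a neighbor $w$ such that no vertex of $N[w]$ has arrived. Put $q_z=1-d_z/(8\Delta)\ge7/8$ and $q(S)=\sum_{z\in S}q_z$. Give a candidate $u$ and a pair $(u,w)$ the respective weights
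\[
\frac1{2q(S_u)}\qquad\text{and}\qquad
\beta(u,w)=\min\Bigl\{\frac{q_w}{q_u\,q(S_u)},\ \frac2{d_w}\Bigr\}.
\]
A weight does not change while its candidate or pair exists. A candidate $u$ and all its pairs together weigh at most $1/q_u\le8/7$. Let $\Phi$ be $|C|/4$ plus the sum of all the weights.

If $z$ is the next vertex to arrive, then $\Phi$ gains an amount $\Phi_z^+$ from the growth of $C$ and from new candidates and pairs. It loses an amount $\Phi_z^-$ from those that disappear.

\begin{lemma}\label{lem:drift}
We have $\Phi_z^+\le2d_z$ and $\Phi_z^-\le5d_z$. Moreover, summing over the vertices that have not arrived,
\begin{equation}\label{eq:drift}
\sum_z\Phi_z^+/q_z\le\sum_zq_z\Phi_z^- .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $d_z\ge1$ in the first two bounds. There is a gain only if $z$ is a candidate. The new candidates are then the vertices $w$ for which $(z,w)$ was a pair, and every new pair belongs to a new candidate. So $\Phi_z^+\le\frac14+\frac87d_z\le2d_z$. The loss comes from candidates in $N[z]$ with their pairs, and from pairs $(u,w)$ with $w\in N(z)$. So $\Phi_z^-\le\frac87(d_z+1)+2d_z\le5d_z$.

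We split both sides of~\eqref{eq:drift} among the candidates and pairs. A candidate $u$ disappears when a vertex of $S_u$ arrives, so it contributes $1/2$ to the right side. We charge to it the term $1/(4q_u)\le1/2$ on the left side that comes from the growth of $C$.

For a pair $(u,w)$ let $B=N(w)\setminus N[u]$, $S_w=N[w]\setminus\{u\}$ and $x=q(B)/q(S_w)$. The pair disappears when a vertex of $S_u\cup B$ arrives, so it contributes $\beta(u,w)(q(S_u)+q(B))$ to the right side. If $u$ arrives, then $w$ becomes a candidate, and its pairs have their second vertices in $B$. As $q_w+q(B)\le q(S_w)$, these weigh together at most
\[
\frac{q_w/2+q(B)}{q_w\,q(S_w)}\le\frac{1+x}{2q_w}.
\]
It therefore suffices to show that
\[
\beta(u,w)\,(q(S_u)+q(B))\ge\frac{1+x}{2q_uq_w}.
\]
If $\beta(u,w)=2/d_w$, then the left side is at least $7/4>(8/7)^2$, because $N[w]\subseteq S_u\cup B$. Otherwise we need $q_w^2\,(1+q(B)/q(S_u))\ge(1+x)/2$. With $t=d_w/\Delta\le1$, the left side of this is at least $(1-t/4)(1+7xt/8)$. This product is always at least $3/4$, which suffices if $x\le1/2$. It is at least $1$ if $x\ge1/2$.
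\end{proof}

Let $\lambda=1/(40\Delta)$ and $y=\lambda(\Phi_z^+-\Phi_z^-)$. By the lemma, $|y|\le1$ and $y^2\le\lambda(1-q_z)(\Phi_z^++\Phi_z^-)$. Using $2-q_z\le1/q_z$, we get
\[
e^y-1\le y+y^2\le\lambda\,(\Phi_z^+/q_z-q_z\Phi_z^-).
\]
The next arrival is uniform among the remaining vertices, so~\eqref{eq:drift} shows that $e^{\lambda\Phi}$ is a supermartingale. Initially $\Phi\le2\Delta$, and at the end $\Phi=|C|/4$. Hence $\Pr(|C|\ge s)\le2e^{-s/(160\Delta)}$. A union bound over $r$ proves the upper bound in Theorem~\ref{thm:T2}.

\subsection{A matching lower bound}

For $\Delta=3$ the complete binary tree is an example~\cite{FHR}. For $\Delta\ge4$ we blow up that example. Let $t=\lfloor\Delta/4\rfloor$, and let $m$ be the largest power of $2$ that is at most $(\epsilon/5)\log n$. Take a complete binary tree with $m-1$ nodes. Replace each node by a bag of $t$ vertices, join adjacent bags completely, and attach $t$ leaves to every vertex of every bag. This graph has maximum degree at most $\Delta$ and at most $2mt^2$ vertices.

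Put $\tau=1/(2t)$. For each bag, at depth $i$ say, require that one of its vertices has age in $(\tau2^i/m,\tau2^{i+1}/m]$, and that the leaves of this vertex and the rest of the bag have ages above $\tau$. These events are independent, and the event for a bag at depth $i$ has probability at least $2^i/(2em)$. So all of them hold with probability at least $(2e)^{-m}2^{-2m}\ge n^{-4\epsilon/5}$. In that case the chosen vertices and their leaves form a connected subset of $T_2$ of size at least $(m-1)t=\Omega(\Delta\log n)$. There is room for $n^\epsilon$ disjoint copies among $n$ vertices, and w.h.p.\ one of them succeeds. \qed

\section{The layers model on expanders}\label{sec:exp}

We prove Theorem~\ref{thm:exp} in a form that allows part of the graph to be ignored. Throughout this section $k\ge3$, the graph $G$ has maximum degree at most $\Delta\ge2$, and $W\subseteq V$ induces an $h$-expander with $n$ vertices. We put $T=T_k(G)\cap W$. For $U\subseteq W$ let $f_K(U)$ be the number of vertices in components of $U$ of size at least $K$, and let $\theta_K=\E f_K(T)/n$. We always assume that $n$ is large in terms of all the constants.

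\begin{theorem}\label{thm:robust}
For every $\epsilon>0$ there is $K_0=K_0(\Delta,h,\epsilon)$ such that for each $K\ge K_0$ there is $c=c(\Delta,h,\epsilon,K)>0$ for which the following holds with probability at least $1-e^{-cn}$.
\begin{itemize}
\item[(i)] The largest component of $T$ has at most $(\theta_K+\epsilon)n$ vertices, and every other component has at most $\epsilon n$.
\item[(ii)] For every $S\subseteq W$ with $|S|\le cn$, the largest component of $T\setminus S$ has at least $(\theta_K-\epsilon)n$ vertices.
\end{itemize}
\end{theorem}

If $\theta_K>3\epsilon$, then the component in (ii) lies in the largest component of $T$ and contains more than half of it. By Lemma~\ref{lem:sep}, the largest component then has treewidth at least $cn-1$. Taking $W=V$ and replacing $\epsilon$ by $\epsilon/5$ gives Theorem~\ref{thm:exp}.

\subsection{Proof overview}

Let $Z$ contain each vertex of $W$ with probability $\eta\le1/2$, independently of each other and of the ages, and let $U=T\setminus Z$. We first show that large components that come close to each other can be joined by changing a bounded number of ages (Lemma~\ref{lem:surgery}).

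Joining three of them creates a branching point, and a graph has few branching points with three large branches. So two components of $U$ contain nearly all the vertices counted by $f_K(U)$, where $K$ does not depend on $\eta$ (Lemma~\ref{lem:two}). Choosing $\eta\ll1/K$, we learn that the large components of $T$ remain very large after thinning.

Next, suppose that a small set separates these very large components into two big classes. There are then many ways to connect the classes, and we can hide the connections inside $Z$. The result determines where the changes were made, up to one bit for each large component. Comparing the two counts shows that such a separation is exponentially unlikely (Lemma~\ref{lem:cut}).

\subsection{Joining components}

Fix $\epsilon\in(0,1)$. Distances and balls $B(x,r)$ are taken in $W$. By expansion, there is $R=R(h,\epsilon)$ such that
\begin{equation}\label{eq:R}
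\text{every set of at least $\epsilon n$ vertices is within distance $R$ of all but $n/10$ vertices.}
\end{equation}
Choose $\ell\ge1$ with $\Delta^{R+2+\ell}/(\ell+1)!\le1/40$, and put
\[
r=R+\ell+1,\qquad D=\Delta^{r+2},\qquad \sigma=\frac1{40D},\qquad J=\Delta^{2r+1}.
\]
A ball of radius $r+1$ in $G$ has at most $D$ vertices. By greedy coloring, fix a partition of $W$ into at most $J$ \emph{color classes}, such that the balls $B(x,r)$ are disjoint as $x$ ranges over one class.

Call $x\in W$ \emph{tame} if the following two conditions hold. No path $u_0\dots u_\ell$ in $W$ with $u_0\in B(x,R+1)$ has $X_{u_0}>\dots>X_{u_\ell}$. Every vertex of $G$ that is in or adjacent to $B(x,r)$ has age greater than $\sigma$. Each $x$ is tame with probability at least $19/20$. By McDiarmid's inequality, the event $\mathcal T$ that all but $n/10$ vertices are tame has probability $1-e^{-\Omega(n)}$.

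To \emph{lower} an ordered set $Q$ means to replace its ages by numbers in $(0,\sigma)$ that increase along $Q$.

\begin{lemma}\label{lem:surgery}
Let $x$ be tame and $s\ge1$. Let $C_1,\dots,C_j$, where $j\in\{2,3\}$, be distinct components of some subset of $T$. Suppose that each of them meets $B(x,R)$ and has at least $D(s+1)$ vertices. Then there are an ordered connected set $Q\subseteq B(x,r-1)$ and connected sets $Y_i\subseteq C_i\setminus Q$ of size $s$, each with a neighbor in $Q$, such that lowering $Q$ in any way turns $T$ into a set $T'$ with
\[
Q\cup Y_1\cup\dots\cup Y_j\subseteq T'\subseteq T\cup Q,
\qquad T'\setminus B(x,r)=T\setminus B(x,r).
\]
\end{lemma}

\begin{proof}
Every component of $C_i\setminus B(x,r)$ meets $B(x,r+1)$. So there are at most $D$ of them, and one of them, $C_i^*$, has at least $s$ vertices. Let $u_0\dots u_t$ be a shortest path in $C_i$ from $C_i\cap B(x,R+1)$ to $C_i^*$. It is induced, only $u_0$ lies in $B(x,R+1)$, and $t\ge\ell$. Since $x$ is tame, $X_{u_m}<X_{u_{m+1}}$ for some $m<\ell$. Call $\{u_0,\dots,u_m\}$ the \emph{head} of $C_i$ and $\{u_{m+1},\dots,u_t\}\cup C_i^*$ its \emph{tail}, and put $a_i=u_m$. Let $Y_i$ be a connected subset of the tail of size $s$ that contains $u_{m+1}$.

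Let $Q_0$ be the union of $B(x,R)$ and the heads. This is a connected subset of $B(x,r-1)$, disjoint from the tails. The only edge from the tail of $C_i$ to $Q_0$ is $u_{m+1}u_m$. Indeed, the tail avoids $B(x,R+1)$, the set $C_i^*$ avoids $B(x,r)$, the path is induced, and no edge joins two of the $C_i$.

Let $P$ be a shortest path in $Q_0$ from $a_1$ to $a_2$. If $j=2$ or $a_3\in P$, let $Q=P$ in its natural order. Otherwise take a shortest path in $Q_0$ from $P$ to $a_3$, and let $z_1,\dots,z_b=a_3$ be its vertices outside $P$. Among these only $z_1$ has neighbors in $P$. Let $Q$ consist of $z_1,\dots,z_b$ followed by the vertices of $P$. In both cases, each vertex of $Q$ is preceded by at most two of its neighbors.

After lowering, all younger neighbors of a vertex of $Q$ lie in $Q$, so $Q\subseteq T'$. A vertex outside $Q$ can only gain younger neighbors, and it gains none unless it is adjacent to $Q$. A vertex of a tail gains none, because $u_m$ was already younger than $u_{m+1}$.
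\end{proof}

We pay for such changes as follows. Let $\mathcal E,\mathcal F$ be events. Suppose that every outcome in $\mathcal E$ is moved into $\mathcal F$ when a fixed set of coordinates is given any values from a fixed set of probability $\alpha$. Resampling these coordinates shows that $\Pr(\mathcal F)\ge\alpha\Pr(\mathcal E)$. For a given $x$ there are at most $(D+1)^D$ choices for the ordered set $Q$, and fresh ages lower it with probability at least $\sigma^D/D!$. So, passing to the most likely choice of $Q$, we lose at most a factor
\[
\kappa=\frac{\sigma^D}{D!\,(D+1)^D}
\]
for each application of Lemma~\ref{lem:surgery}. Note that $\kappa$ does not depend on $s$.

\subsection{Two components suffice}

\begin{lemma}\label{lem:two}
There is $K_0=K_0(\Delta,h,\epsilon)$ such that for all $K\ge K_0$ and $\eta\le1/2$, the expected number of vertices in components of $U$ that have size at least $K$, and are not among the two largest, is at most $4\epsilon n$.
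\end{lemma}

\begin{proof}
Let $K_0=D(s+1)$, with $s$ to be chosen, and let $\mathcal E$ be the event that the number in question is at least $3\epsilon n$. On $\mathcal E$, list the components of size at least $K$ in decreasing order of size, and group them by their index modulo $3$. Each group has at least $\epsilon n$ vertices. By~\eqref{eq:R}, on $\mathcal E\cap\mathcal T$ at least $n/2$ tame vertices are within distance $R$ of three such components.

Call $x$ a \emph{junction} if there is a connected set $Q\subseteq U\cap B(x,r)$ that is adjacent to three components of $U\setminus Q$ of size at least $s$. Given a tame $x$ as above, lower the set $Q$ of Lemma~\ref{lem:surgery} and remove it from $Z$. The new set $U'$ contains $Q$ and the $Y_i$, and $U'\setminus Q\subseteq U$. So the $Y_i$ lie in different components of $U'\setminus Q$, and $x$ has become a junction. Summing over $x$, the expected number of junctions is at least $2^{-D}\kappa\,(n/2)\Pr(\mathcal E\cap\mathcal T)$.

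On the other hand, there are never more than $JDn/s$ junctions. To see this, consider the junctions of one color class. Their sets $Q$ are disjoint, so $U$ has a maximal spanning forest that contains a spanning tree of each of them. Contract each $Q$ to a node, and let the weight of a node be the number of vertices that it represents. A contracted node has at most $D$ branches, and each component of $U\setminus Q$ adjacent to $Q$ is a union of such branches. So at least three of the branches have weight at least $s/D$.

Root the trees, and call a node \emph{heavy} if its subtree has weight at least $s/D$. Every contracted node has two heavy children. The number of such nodes is at most the number of heavy nodes with no heavy child. The latter have disjoint subtrees, so there are at most $Dn/s$ of them.

It follows that $\Pr(\mathcal E)\le2^{D+1}JD/(\kappa s)+o(1)$, which is at most $\epsilon$ for a suitable $s$.
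\end{proof}

\subsection{Small separators are unlikely}

Say that $S\subseteq W$ is \emph{$L$-separating} if the components of $T\setminus S$ can be divided into two sides, each of which contains at least $\epsilon n$ of the vertices counted by $f_L(U\setminus S)$.

\begin{lemma}\label{lem:cut}
For every $\eta\in(0,1/2]$ there are $L$ and $c>0$ such that with probability $1-e^{-\Omega(n)}$ no set of at most $cn$ vertices is $L$-separating.
\end{lemma}

\begin{proof}
Let $\kappa'=\kappa\eta^D$, choose an integer $s$ with $9s\kappa'\ge4\cdot2^{100J}$, and put $L=D(s+1)$. Let $N=\lceil n/(2J)\rceil$ and $m=\lfloor N/(36s)\rfloor\ge n/(100Js)$. Choose $c\le1/(10D)$ so small that $W$ has at most $2^m$ subsets of size at most $cn$. Fix such a subset $S$, and let $\mathcal E$ be the event that $S$ is $L$-separating and $\mathcal T$ holds. It suffices to prove that $\Pr(\mathcal E)\le J4^{-m}$.

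Consider an outcome in $\mathcal E$. All choices below are made by a fixed rule. By~\eqref{eq:R}, at least $n/2$ tame vertices $x$ have $B(x,r)\cap S=\emptyset$ and are within distance $R$ of a component of $U\setminus S$ of size at least $L$ on each side. Choose $N$ of these vertices from one color class. For each of them, Lemma~\ref{lem:surgery} gives sets $Q(x)$, $Y_1(x)$ and $Y_2(x)$, with $Y_i(x)$ on side $i$.

Say that distinct $x,x'$ \emph{conflict} if $Y_1(x)\cup Y_2(x)$ meets $B(x',r)$, or vice versa. The balls are disjoint, so there are at most $2sN$ conflicts. Hence at least $N/2$ of the chosen vertices are in at most $8s$ conflicts each. Call a set of $m$ chosen vertices with no conflict \emph{admissible}. Building such a set one vertex at a time, we always have at least $N/4$ options. So the number of admissible sets is at least $(N/4)^m/m!\ge(9s)^m$.

We now define the events into which $\mathcal E$ will be moved. In an arbitrary outcome, suppose that each component of $U\setminus S$ of size at least $s$ has been labeled $1$ or $2$. Call $x$ \emph{flagged} if some connected subset of $(T\setminus S)\cap B(x,r)$ has neighbors in components of both labels. For an $m$-subset $A$ of a color class, let $\mathcal F_A$ be the event that under some labeling, $A$ is exactly the set of flagged vertices of that class. There are at most $2^{n/s}$ labelings, so
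\begin{equation}\label{eq:decode}
\sum_A\Pr(\mathcal F_A)\le J2^{n/s}\le J2^{100Jm}.
\end{equation}

Take an outcome in $\mathcal E$ for which $A$ is admissible. For every $x\in A$, lower $Q(x)$ and add it to $Z$. Let $T'$ and $U'$ be the resulting sets. We claim that the new outcome lies in $\mathcal F_A$. The changes do not interact, since the balls are disjoint and there are no conflicts. Thus $U'\subseteq U$, and for $x\in A$ we have $Q(x)\subseteq T'\setminus S$ and $Y_i(x)\subseteq U'\setminus S$. Each component of $U'\setminus S$ lies on one side of the original division; label it by that side. Then every $x\in A$ is flagged, by $Q(x)$. For any other $x$ in the color class, $T'$ and $T$ agree on $B(x,r)$. If such an $x$ were flagged, then $T\setminus S$ would contain a path between the two sides, which is impossible. This proves the claim.

Therefore $\Pr(\mathcal F_A)\ge(\kappa')^m\Pr(\mathcal E\text{ holds and $A$ is admissible})$. Summing over $A$ and using~\eqref{eq:decode} gives $(9s\kappa')^m\Pr(\mathcal E)\le J2^{100Jm}$, as required.
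\end{proof}

\subsection{Proof of Theorem~\ref{thm:robust}}

Let $K\ge K_0$, with $K_0$ from Lemma~\ref{lem:two}, and put $\theta=\theta_K$ and $\eta=\epsilon/K$. Take $L$ and $c$ from Lemma~\ref{lem:cut}, and assume that $c\le\epsilon/(\Delta L)$.

A connected set of $K$ vertices avoids $Z$ with probability at least $1-\epsilon$, so $\E f_K(U)\ge(\theta-\epsilon)n$. By Lemma~\ref{lem:two}, the two largest components of $U$ have expected total size at least $(\theta-5\epsilon)n$. Hence $\E f_L(U)\ge(\theta-5\epsilon)n-2L$.

Adding or removing one vertex changes $f_L$ by at most $\Delta L$, and similarly for $f_K$. By McDiarmid's inequality and Lemma~\ref{lem:cut}, with probability $1-e^{-\Omega(n)}$ we have
\[
f_K(T)\le(\theta+\epsilon)n,\qquad f_L(U)\ge(\theta-6\epsilon)n,
\]
and no set of at most $cn$ vertices is $L$-separating.

Let $|S|\le cn$. Then $f_L(U\setminus S)\ge(\theta-7\epsilon)n$. Some component of $T\setminus S$ contains all but $3\epsilon n$ of the vertices counted here, since otherwise a greedy division would show that $S$ is $L$-separating. This component has at least $(\theta-10\epsilon)n$ vertices. Taking $S=\emptyset$ and using the bound on $f_K(T)$, we see that all components of $T$ but the largest have at most $11\epsilon n$ vertices. Replacing $\epsilon$ by $\epsilon/11$ and decreasing $c$ completes the proof. \qed

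\section{Expanders with few short cycles}\label{sec:local}

In this section we prove Theorem~\ref{thm:T3} for bounded degrees, in a form that tolerates an exceptional set. It matters later that the allowed volume of this set does not depend on the degree bound.

\begin{proposition}\label{pro:sparse}
Let $0<\phi\le1$, $\xi=\phi/1000$ and $\Delta\ge3$. There are $g$ and $\zeta,c>0$ such that the following holds for every graph $G$ of sufficiently large volume $M$ and every $F\subseteq V$. Suppose that
\begin{itemize}
\item[(a)] $e(A,V\setminus A)\ge\phi\vol(A)$ whenever $\xi M\le\vol(A)\le M/2$;
\item[(b)] $\vol(F)\le\phi\xi M/5$, and for each $v\notin F$ we have $d_v\ge2$ and all degrees in $N[v]$ are at most $\Delta$;
\item[(c)] $G$ has at most $\zeta M$ cycles of length at most $g$.
\end{itemize}
Then $T_3(G)\setminus F$ has treewidth at least $cM$ with probability at least $1-e^{-cM}$.
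\end{proposition}

\subsection{Finding an expander}

We use a standard pruning procedure. Start with $P=F$. As long as possible, add to $P$ either a vertex with at most one neighbor outside $P$, or a nonempty set $A\subseteq V\setminus P$ with
\[
\vol(A)\le\tfrac12\vol(V\setminus P)\quad\text{and}\quad e(A,V\setminus(P\cup A))<\tfrac\phi8\vol(A).
\]
A step of the first kind does not increase $e(P,V\setminus P)$, because the vertex has degree at least $2$. So at all times $e(P,V\setminus P)\le\vol(F)+\frac\phi8\vol(P)$.

Suppose that $\vol(P)$ reaches $\xi M$. When this first happens, $\vol(P)\le3M/4$. Applying (a) to $P$ or to its complement gives $e(P,V\setminus P)\ge\frac\phi3\vol(P)$. Then $\vol(F)\ge\frac5{24}\phi\xi M$, contrary to (b). So the procedure ends with $\vol(P)<\xi M$.

Let $W=V\setminus P$ and $H=G[W]$, and write $d'_v$ for degrees in $H$. We have $d'_v\ge2$ and
\begin{equation}\label{eq:pruned}
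e(A,W\setminus A)\ge\tfrac\phi8\vol(A)\quad\text{for all $A\subseteq W$ with $\vol(A)\le\tfrac12\vol(W)$}.
\end{equation}
In particular $H$ is a $\phi/(4\Delta)$-expander, and it has at least $M/(2\Delta)$ vertices.

A connected set of vertices of $W$ with $d_v=2$ has at most two edges leaving it. By~\eqref{eq:pruned}, such vertices therefore form paths with at most $8/\phi$ vertices each. Every such path sends two edges of $H$ to vertices with $d_v\ge3$. Consequently, at least a fraction $\phi/5$ of the edges of $H$ have an endpoint with $d_v\ge3$.

\subsection{Long paths in the first three layers}

Let $G_0$ be the subgraph induced by $W$ and its neighbors. It has maximum degree at most $\Delta$, and $T_3(G_0)\cap W=T_3(G)\cap W$. Define $\theta_K$ for $G_0$ and $W$ as in Section~\ref{sec:exp}, with $k=3$.

\begin{lemma}\label{lem:positive}
There is $\theta=\theta(\phi,\Delta)>0$ such that for every $K$ we have $\theta_K\ge\theta$, provided that (c) holds with $g=4K+1$ and a sufficiently small $\zeta=\zeta(\phi,\Delta,K)$.
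\end{lemma}

Proposition~\ref{pro:sparse} follows: take $K$ from Theorem~\ref{thm:robust} with $\epsilon=\theta/4$, and use the remark after that theorem.

\begin{proof}
For an edge $xy$ of $H$ put $a=d_x-1$, $b=d_y-1$ and
\[
\pi(x,y)=\frac1{ab}\left(1+\frac{a(a-1)+b(b-1)}{(a+b)(a+b-1)}\right).
\]
Then $\Delta^{-2}\le\pi(x,y)\le1$. The fraction in parentheses equals $1-2ab/((a+b)(a+b-1))$, which is at least $1/3$ unless $a=b=1$.

Let $v_0,v_1,\dots$ be the non-backtracking random walk on $H$, started from a uniformly random directed edge. Its sequence of directed edges is stationary, and hence so is the sequence
\[
y_i=\log\bigl(\pi(v_{2i-1},v_{2i})\,(d'_{v_{2i-1}}-1)(d'_{v_{2i}}-1)\bigr)\le2\log\Delta .
\]
Since $\log\frac{d_v-1}{d'_v-1}\le2(d_v-d'_v)/d'_v$, we have
\[
\E\log\frac{d_{v_1}-1}{d'_{v_1}-1}\le\frac{2e(W,P)}{\sum_{v\in W}d'_v}\le\frac{2\xi}{1-2\xi}\le3\xi .
\]
Therefore $\E y_1\ge\frac\phi5\log\frac43-6\xi\ge2\mu$, where $\mu=\phi/50$.

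Call a non-backtracking walk $\gamma=(v_0,\dots,v_{2K+1})$ \emph{good} if $y_1+\dots+y_j\ge\mu j$ for all $j\le K$. By Lemma~\ref{lem:ergodic}, the random walk is good with probability at least $\beta=\mu/(2\log\Delta)$. So for at least a fraction $\beta/2$ of the directed edges $(v_0,v_1)$, the walk started there is good with probability at least $\beta/2$. If $\zeta$ is small, then at least half of these edges have the further property that the ball of radius $2K$ around $v_1$ in $G_0$ induces a tree. Fix an edge with both properties.

For a walk $\gamma$ from this edge and $1\le i\le K$, consider the following event $A_i(\gamma)$, introduced in~\cite{Hermon}. The vertex $x=v_{2i-1}$ has at most one younger neighbor other than $v_{2i-2}$, and the vertex $y=v_{2i}$ has at most one younger neighbor other than $v_{2i+1}$. This event puts $x$ and $y$ in $T_3$. It depends only on the ages in the two sets
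\[
N[x]\setminus\{v_{2i-2},y\}\quad\text{and}\quad N[y]\setminus\{x,v_{2i+1}\},
\]
whose sizes are $a$ and $b$. It occurs in three disjoint ways. In the first, $x$ and $y$ are the youngest in their own sets; this has probability $1/(ab)$. In the second, $y$ is the youngest in its set, while $x$ is the second youngest in the union and is preceded by a member of its own set; this has probability $(a-1)/((a+b)(a+b-1)b)$. The third is symmetric to the second. Hence $\Pr(A_i(\gamma))=\pi(x,y)$. Different values of $i$ use disjoint sets, so the events $A_i(\gamma)$ are independent. Let $A(\gamma)$ be their intersection.

Put $w_j(\gamma)=\prod_{i=1}^{2j}(d'_{v_i}-1)^{-1}$. This is the probability that the walk from our edge follows $\gamma$ up to $v_{2j+1}$. Let
\[
\Psi=\sum_{\gamma\text{ good}}w_K(\gamma)\,\frac{1_{A(\gamma)}}{\Pr(A(\gamma))},
\qquad\text{so that}\qquad\E\Psi\ge\beta/2 .
\]
For good walks $\gamma,\gamma'$ let $j\le K$ be largest such that they agree up to $v_{2j+1}$. Then $A_i(\gamma)=A_i(\gamma')$ for $i\le j$. These events, together with the events $A_i(\gamma)$ and $A_i(\gamma')$ for $i\ge j+2$, depend on disjoint sets of ages. Discarding the two events with index $j+1$, if there are any, we obtain
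\[
\frac{\Pr(A(\gamma)\cap A(\gamma'))}{\Pr(A(\gamma))\Pr(A(\gamma'))}
\le\frac{\Delta^4}{\prod_{i\le j}\pi(v_{2i-1},v_{2i})}
=\frac{\Delta^4e^{-(y_1+\dots+y_j)}}{w_j(\gamma)}
\le\frac{\Delta^4e^{-\mu j}}{w_j(\gamma)} .
\]
Given $\gamma$ and $j$, the sum of $w_K(\gamma')$ over these $\gamma'$ is at most $w_j(\gamma)$. So $\E\Psi^2\le\Delta^4/(1-e^{-\mu})$, and by the Cauchy--Schwarz inequality
\[
\Pr(\Psi>0)\ge(\beta/2)^2(1-e^{-\mu})\Delta^{-4}.
\]
If $\Psi>0$, then $v_1$ lies on a path with $2K$ vertices in $T_3\cap W$. At least a fraction $\beta/(2\Delta)$ of the vertices of $W$ can serve as $v_1$. Neither bound depends on $K$, so the lemma follows.
\end{proof}

\section{Large degrees and random graphs}\label{sec:large}

Whether a vertex lies in $T_3$ depends only on vertices that are younger than it. So if $V_p=\{v:X_v\le p\}$ and $G_p=G[V_p]$, then
\begin{equation}\label{eq:restrict}
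T_3(G)\cap V_p=T_3(G_p).
\end{equation}
Given $V_p$, its ages are independent and uniform on $[0,p]$. We take $p=C/\delta$ for a large constant $C$, and apply Proposition~\ref{pro:sparse} to $G_p$.

Put $N=pn$, which tends to infinity since $\delta=o(n)$. Let $t_v$ be the number of neighbors of $v$ in $V_p$, and let $\vol_p$ and $e_p$ refer to $G_p$. Put
\[
M_p=\sum_{v\in V_p}t_v,\qquad \Lambda_\Delta=\sum_{v\in V_p:\,t_v>\Delta}t_v .
\]

\begin{lemma}\label{lem:conc}
Suppose that the degrees of $G$ satisfy~\eqref{eq:UI}, that $C<\delta=o(n)$, and that $C$ and $\Delta$ are fixed. Then w.h.p.\ $|V_p|\le2N$, $M_p\ge CN/2$ and $\Lambda_\Delta\le\E\Lambda_\Delta+o(N)$.
\end{lemma}

\begin{proof}
The first bound is Chernoff's inequality. Condition~\eqref{eq:UI} gives $\sum_ud_u=O(\delta n)$. Together with $d_u\le n$ and $\delta=o(n)$, it also gives $\sum_ud_u^2=o(\delta n^2)$. Adding $u$ to $V_p$ changes $M_p$ and $\Lambda_\Delta$ by at most $(\Delta+2)t_u$. By the Efron--Stein inequality, both have variance $O\bigl(p\sum_u(pd_u+p^2d_u^2)\bigr)=o(N^2)$. Since $\E M_p\ge CN$, Chebyshev's inequality completes the proof.
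\end{proof}

\subsection{Proof of Theorem~\ref{thm:T3}}

We may assume that $\phi\le1$ and that $\rho$ is an integer. Put
\[
\phi'=\frac\phi{1400\rho},\qquad\xi=\frac{\phi'}{1000},\qquad\Delta=2\rho C,
\]
where $C$ is a sufficiently large integer depending only on $\phi$ and $\rho$. If $\delta\le C$, then Proposition~\ref{pro:sparse} applies to $G$ itself with $F=\emptyset$. So assume that $\delta>C$.

Each $t_v$ is binomial with mean at most $\Delta/2$, so $\E\Lambda_\Delta\le e^{-\Omega(\Delta)}N\le N/(2\Delta)$. By Lemma~\ref{lem:conc}, w.h.p.
\begin{equation}\label{eq:typical}
|V_p|\le2N,\qquad M_p\ge CN/2,\qquad\Lambda_\Delta\le N/\Delta .
\end{equation}

\begin{lemma}\label{lem:sample}
W.h.p.\ $e_p(A,V_p\setminus A)\ge\phi'\vol_p(A)$ for all $A\subseteq V_p$ with $\xi M_p\le\vol_p(A)\le M_p/2$.
\end{lemma}

\begin{proof}
Put $b_0=\xi N/(8\rho)$. Call a set $B\subseteq V$ \emph{sparse} if, for some real $b\ge b_0$, both $V_p\cap B$ and $V_p\setminus B$ have at least $b$ vertices, and at most $\phi Cb/48$ edges join them. Define $\beta<1/2$ by $2\beta N=\phi b_0/(600\rho)$; it does not depend on $C$. Let $S=V_{\beta p}$ be the set of \emph{seeds}. For $I\subseteq S$, let $B_I$ be the set of all $v\in V$ whose youngest neighbor lies in $I$. These sets are determined by $S$ and its ages.

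We first show that w.h.p.\ no $B_I$ is sparse. Condition on $S$ and its ages; w.h.p.\ $|S|\le2\beta N$. The other vertices lie in $V_p$ independently, with a common probability between $p/2$ and $p$. Fix $I$, and let $u$ be the size of the smaller of $B_I$ and $V\setminus B_I$.

Suppose that $pu<b_0/3$. By Chernoff's inequality, except with probability $e^{-b_0/9}$, the smaller side has fewer than $|S|+2b_0/3\le b_0$ vertices in $V_p$. Then $B_I$ is not sparse.

Suppose that $pu\ge b_0/3$. Except with probability $e^{-b_0/9}$, the smaller side has at most $|S|+2pu\le3pu$ vertices in $V_p$, so only values $b\le3pu$ are possible. At least $\phi\delta u-\rho\delta|S|\ge\phi\delta u/2$ edges of $G$ leave $B_I$ and avoid $S$. The number of these that lie in $G_p$ has mean $\nu\ge\phi Cpu/8$, and in Janson's inequality $\bar\Delta\le3\rho C\nu$. So, except with probability
\[
e^{-\nu/(24\rho C)}\le e^{-\phi b_0/(576\rho)},
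\]
this number exceeds $\phi Cpu/16\ge\phi Cb/48$. Again $B_I$ is not sparse. There are at most $2^{\phi b_0/(600\rho)}$ choices for $I$, so a union bound proves the assertion.

Now condition instead on $V_p$. Suppose that~\eqref{eq:typical} holds and that some set $A$ violates the lemma. Fix such a set, and put $a=\vol_p(A)\ge\xi CN/2$ and $B=B_{A\cap S}$. A vertex $v\in V_p$ with $t_v\ge1$ can lie in $A\triangle B$ only if it has no neighbor in $S$, or if its youngest neighbor is on the other side of the cut defined by $A$. The youngest neighbor is uniform among its $t_v$ neighbors in $V_p$. Hence, for large $C$,
\[
\E\vol_p\bigl((A\triangle B)\cap V_p\bigr)
\le2e_p(A,V_p\setminus A)+\sum_{v\in V_p}t_v(1-\beta)^{t_v}
\le2\phi'a+\frac{2N}\beta\le3\phi'a .
\]
With conditional probability at least $1/2$, this volume is at most $6\phi'a$. In that case at most $7\phi'a$ edges join $V_p\cap B$ to $V_p\setminus B$, and each of these two sets has volume at least $(1-6\phi')a$. By the bound on $\Lambda_\Delta$, each has at least $b=a/(2\Delta)\ge b_0$ vertices. Since $7\phi'a=28\phi'\rho Cb\le\phi Cb/48$, the set $B$ is sparse. So the probability that~\eqref{eq:typical} holds and the lemma fails is at most twice the probability that some $B_I$ is sparse.
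\end{proof}

This is condition (a) of Proposition~\ref{pro:sparse} for $G_p$, with $\phi'$ in place of $\phi$. Let $F$ consist of the vertices of $G_p$ of degree less than $2$, those of degree greater than $\Delta$, and the neighbors of the latter. By~\eqref{eq:typical},
\[
\vol_p(F)\le|V_p|+(\Delta+1)\Lambda_\Delta\le4N\le\phi'\xi M_p/5,
\]
which is (b). For each $j\le g$, the expected number of $j$-cycles in $G_p$ is $p^j\cdot o(n\delta^{j-1})=o(N)$, so (c) holds w.h.p. By the proposition and~\eqref{eq:restrict}, w.h.p.\ $T_3(G)$ has treewidth $\Omega(M_p)=\Omega(n/\delta)$, with a constant that depends only on $\phi$ and $\rho$. \qed

\subsection{Proof of Theorem~\ref{thm:random}}

We need the following large-set form of a well known expansion estimate; compare~\cite{BKW}.

\begin{lemma}\label{lem:config}
Let $\phi=10^{-3}$ and $\xi=10^{-6}$. There is an absolute constant $\tau>0$ with the following property. Consider a uniformly random simple graph with prescribed bounded degrees and volume $M\to\infty$, in which the vertices of degree less than $3$ have total volume at most $\tau M$. Then w.h.p.\ it satisfies conditions (a) and (c) of Proposition~\ref{pro:sparse}, for any fixed $g$ and $\zeta>0$.
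\end{lemma}

\begin{proof}
Ignore isolated vertices, and generate the graph by a uniform perfect matching of its $M$ half-edges. As the degrees are bounded, the result is simple with probability bounded away from $0$~\cite{Janson}. So it suffices to work in this model. The expected number of cycles of length at most $g$ is $O(1)$, which gives (c).

Let $\mathcal H(a)=-a\log a-(1-a)\log(1-a)$. Fix a volume $s=aM$ with $\xi\le a\le1/2$, and put $x=a/(1-a)\le1$. The number of vertex sets of volume $s$ is at most
\[
2^{\tau M}x^{-s/3}\prod_{v:\,d_v\ge3}(1+x^{d_v/3})
\le2^{\tau M}x^{-s/3}(1+x)^{M/3}=2^{\tau M}e^{M\mathcal H(a)/3}.
\]
To count the edges leaving such a set, we may equivalently fix the matching and choose $s$ half-edges at random. So exactly $t\le\phi s$ edges leave it with probability at most
\[
\binom{M/2}{t}2^t\binom{M/2}{\lfloor s/2\rfloor}\Big/\binom Ms
\le(M+1)\Bigl(\frac e{\phi a}\Bigr)^{\phi aM}e^{-M\mathcal H(a)/2}
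\le(M+1)e^{-5M\mathcal H(a)/12}.
\]
The last step uses $\phi\log(e/(\phi a))\le\frac1{12}\log(1/a)$. Summing over $s$, $t$ and the sets proves (a), provided that $\tau\le\mathcal H(\xi)/24$.
\end{proof}

We may assume that $\tau\le\phi\xi/5$. Let $C=80/\tau$ and $p=\min\{1,C/\delta\}$. If $p=1$, then $G_p$ has no vertex of degree less than $3$. Otherwise Lemma~\ref{lem:conc} shows that w.h.p.\ such vertices have volume at most $4N\le\tau M_p/10$. In both cases $M_p\ge N$ w.h.p.

Condition~\eqref{eq:UI} implies that $\limsup_n\E\Lambda_\Delta/N\to0$ as $\Delta\to\infty$. Indeed, for $d_v\le\rho\delta$ the variable $t_v$ is binomial with mean at most $\rho C$, while the other vertices contribute at most $p^2\sum_{d_v>\rho\delta}d_v$. So we can choose a constant $\Delta_1$, and then a constant $\Delta\ge\Delta_1$, such that w.h.p.
\[
\Lambda_{\Delta_1}+\Delta_1\Lambda_\Delta\le\tau M_p/10 .
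\]
Here we use Lemma~\ref{lem:conc} if $p<1$; if $p=1$, these quantities are not random.

Obtain $G'$ from $G_p$ by deleting the vertices with $t_v>\Delta$. Let $F$ consist of the vertices of $G'$ that have $t_v<3$ or are adjacent to a deleted vertex. There are at most $\Lambda_\Delta$ of the latter, so their volume is at most $\Delta_1\Lambda_\Delta+\Lambda_{\Delta_1}$. Thus w.h.p.\ $G'$ has volume $M\ge M_p/2$, and $F$ has volume at most $\tau M$. All degrees in $G'$ are at most $\Delta$, and outside $F$ they are at least $3$.

Condition on $V_p$, on the vertex set of $G'$, and on all edges of $G$ that are not inside this set. This determines $F$ and the degrees of $G'$, and $G'$ is uniform among the simple graphs with these degrees. By Lemma~\ref{lem:config} and Proposition~\ref{pro:sparse}, w.h.p.\ $T_3(G')\setminus F$ has treewidth $\Omega(M)=\Omega(n/\delta)$. By~\eqref{eq:restrict} and the choice of $F$, it is a subgraph of $T_3(G)$. \qed

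\end{document}
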